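\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-2}
\usepackage{bm,mathtools,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\P{\bm{P}}
\def\Q{\bm{Q}}
\def\bk{\bm{k}}
\def\bu{\bm{u}}
\def\by{\bm{y}}
\def\cN{\mathcal{N}}

\begin{document}

\title{Sharp range and universality of the $q$-generalised
multinomial/divergence correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-deformed multinomial weight has Tsallis relative entropy as the leading term of its $q$-logarithm, but it does not sum to one.
It is proved that, with $r$ categories, a probability distribution can obey this correspondence if and only if $1\le q<1+1/r$, and that the weight normalised by $q$-division then does so.
For $1<q<2$, every normalised probability is determined with vanishing relative error, uniformly up to the boundary of the simplex.
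The limiting behaviour is classified for all real $q$.
For $0<q<1+1/r$, the fluctuations are $q$-Gaussian on the scale $n^{q/[2+(r-1)(1-q)]}$, where $n$ is the system size.
At $q=1+1/r$ the law of large numbers fails, and above this value the distribution tends to that of Bose--Einstein statistics.
A Sanov theorem with an exact prefactor is also obtained.
Finally, Tsallis relative entropies are shown to be the only divergences that the construction can produce, whichever deformed logarithm is used.
\end{abstract}

\maketitle

\section{Introduction}

The multinomial distribution connects counting with statistical divergence.
Let $\Q=\{\pi_i\}_{i=1}^r$ be a probability distribution with $r\ge2$ and all $\pi_i>0$.
Nonnegative integer counts $\bk=\{k_i\}_{i=1}^r$ with sum $n$ have the probability mass function (PMF) $f_1(\bk)=n!\prod_i\pi_i^{k_i}/k_i!$.
Writing $\P=\{p_i\}=\bk/n$, one has
\begin{equation}\label{classical}
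\ln f_1(\bk)=-nD_1(\P\|\Q)+O(\ln n),
\end{equation}
where $D_1$ is the Kullback--Leibler divergence.
Since $f_1$ sums to one, this relation controls both the concentration of $\P$ at $\Q$ and the probabilities of large deviations \cite{Cover}.

In nonextensive statistics \cite{Tsallis88}, the logarithm is replaced by $\ln_qx=(x^{1-q}-1)/(1-q)$, and multiplication by the associated $q$-product \cite{Nivanen,Borges}.
Suyari \cite{Suyari06} obtained Tsallis entropy from the resulting multinomial coefficient, and Okamura \cite{OkamuraA} extended that calculation to all orders in $n$.
Okamura \cite{OkamuraB} then deformed the whole PMF, arriving at a weight $f_q$ whose $q$-logarithm is
\begin{equation}\label{M}
M_q(\bk)=\sum_{\ell=1}^n\ln_q\ell-\sum_{i=1}^r\sum_{\ell=1}^{k_i}\ln_q\frac{\ell}{\pi_i}.
\end{equation}
The main result of Ref.~\cite{OkamuraB} is an expansion of $M_q$ for $k_i\sim n\gg1$.
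For $q<2$ it begins with $-n^{2-q}D_{2-q}(\P\|\Q)/(2-q)$, where
\[
D_\alpha(\P\|\Q)=\frac{\sum_ip_i^\alpha\pi_i^{1-\alpha}-1}{\alpha-1}
\]
is Tsallis relative entropy \cite{Tsallis98}.
The remaining terms are extended divergences of lower order in $n$ and a constant involving the Riemann zeta function.

The weight $f_q$ is not a PMF, however.
For $q<1$ it vanishes identically once $n$ is large, and for $1<q<2$ its total mass diverges (Appendix~\ref{app:weight}).
The closest work on normalised weights is that of Suyari and Scarfone \cite{SS14,SS26}.
They normalise a slightly different weight by adding a constant to its $q$-logarithm, and we adopt this idea.
For $r=2$, Ref.~\cite{SS26} states a large deviation principle for $0<q<1$, observes that its scaling breaks down for $q>1$, and states a $q$-Gaussian limit on the scale $n^{q/2}$.
Those arguments do not evaluate the normalising constant, and we shall see that its size changes the conclusions (Appendix~\ref{app:SS}).
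Deformed large deviations in other models are studied in Refs.~\cite{Ruiz,NaudtsSuyari}.

This paper establishes the correspondence for actual probabilities and finds its exact limits.
The answer depends on the number of categories through the critical index
\[
q_c\coloneqq1+\frac1r .
\]
Section~\ref{sec:corr} proves that a PMF can obey the correspondence precisely when $1\le q<q_c$, and derives a uniform formula for the normalised PMF.
Section~\ref{sec:prop} gives its limit laws and large deviations.
Section~\ref{sec:general} replaces $\ln_q$ by an arbitrary deformed logarithm, and determines when a divergence emerges and when a PMF can realise it.
Section~\ref{sec:end} concludes.

\section{The normalised multinomial/divergence correspondence}\label{sec:corr}

\subsection{Review and preliminaries}

Put $d=r-1$.
Let $\Delta$ be the probability simplex and $\Delta^\circ$ its interior.
Integrals over $\Delta$, or over the hyperplane $\sum_iu_i=0$, use Lebesgue measure in the first $d$ coordinates.
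Let $K_n$ be the set of count vectors with sum $n$, so that $|K_n|=\binom{n+d}{d}\le(n+1)^d$.
We write
\[
\bu=\P-\Q,\qquad \|\bu\|^2=\sum_i\frac{u_i^2}{\pi_i},\qquad
\cN=\{\P\in\Delta:|u_i|\le\pi_i/2\text{ for all }i\}.
\]
The parameters $q$, $r$ and $\Q$ are fixed, and $n$ is large.
The positive constants $c$ and $C$, and those implied by $O$ and $\asymp$, may depend on these parameters.

The $q$-exponential is $\exp_qz=[1+(1-q)z]_+^{1/(1-q)}$.
For $q>1$ it is used only when $z<1/(q-1)$.
Expressions at $q=1$, and $\ln_q0$, are understood as limits.
For $h,x>0$,
\begin{equation}\label{scaling}
\ln_q(hx)=\ln_qh+h^{1-q}\ln_qx,\qquad
\exp_q(\ln_qh+h^{1-q}z)=h\exp_qz .
\end{equation}
We take Eq.~\eqref{M} as the definition of $M_q$, so that no cut-off is applied to intermediate $q$-products.
The \emph{normalised $q$-multinomial PMF} is
\begin{equation}\label{F}
F_n(\bk)\coloneqq\exp_q\big(M_q(\bk)-\psi_n\big),\qquad \sum_{\bk\in K_n}F_n(\bk)=1 .
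\end{equation}
The sum is at least one at $\psi_n=\max M_q$.
As $\psi_n$ grows, it decreases continuously to zero, strictly so while it is positive.
Hence $\psi_n$ exists and is unique.
Subtracting $\psi_n$ is $q$-division by a constant, and for $q=1$ we recover $f_1$.
Wherever $F_n>0$, differences of $\ln_qF_n$ equal those of $M_q$, so they retain the full expansion of Ref.~\cite{OkamuraB}.

It is convenient to write the divergence as
\begin{equation}\label{I}
I_q(\P)\coloneqq\sum_i\int_{\pi_i}^{p_i}\ln_q\frac{t}{\pi_i}\,dt=\frac{D_{2-q}(\P\|\Q)}{2-q},
\end{equation}
with $I_2(\P)=\sum_i\pi_i\ln(\pi_i/p_i)$.
This function is strictly convex and vanishes only at $\Q$.
On $\cN$ it satisfies
\begin{equation}\label{quad}
I_q(\P)=\tfrac12\|\bu\|^2+O(\|\bu\|^3),\qquad I_q(\P)\asymp\|\bu\|^2 .
\end{equation}
For $q<2$ it is continuous on $\Delta$, so Eq.~\eqref{quad} holds on all of $\Delta$.

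Since $\ln_q$ is increasing, $M_q$ is maximised by selecting the $n$ smallest entries of the array $\{\ell/\pi_i\}$.
The maximiser $\bk^*$ is therefore a mode of the ordinary multinomial distribution, whose description by such a rule is classical (see e.g.\ Ref.~\cite{Elezovic}).
If $\sigma_n$ is the $n$-th smallest entry, then $k_i^*\le\pi_i\sigma_n\le k_i^*+1$.
Summing over $i$ gives
\begin{equation}\label{mode}
n\le\sigma_n\le n+r,\qquad |k_i^*-n\pi_i|\le r .
\end{equation}
Define $U_n(\bk)=n^{q-2}[M_q(\bk^*)-M_q(\bk)]$ and $h_n=F_n(\bk^*)$.
Then
\begin{equation}\label{peak}
F_n(\bk)=\exp_q\big(\ln_qh_n-n^{2-q}U_n(\bk)\big),\qquad (n+1)^{-d}\le h_n\le1 .
\end{equation}
Normalisation involves every $\bk$, including those with small or zero counts.
We therefore need estimates that hold up to the boundary.

\begin{lemma}\label{lem}
Let $q<2$. The following hold uniformly in $\bk\in K_n$.
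\begin{enumerate}
\item[(a)] If $\P\in\cN$, then $|U_n(\bk)-I_q(\P)|\le C(\|\bu\|/n+n^{-2})$.
\item[(b)] $U_n(\bk)-I_q(\P)\to0$. If $q>1$, its modulus is at most $C\rho_n(\bk)$, where
$\rho_n(\bk)=n^{q-2}\sum_i(k_i+1)^{1-q}$.
\item[(c)] $U_n(\bk)=\frac12\|\bu\|^2+O(\|\bu\|^3+\|\bu\|/n+n^{-2})$, and $U_n(\bk)\ge c\|\bu\|^2-Cn^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(m)=\sum_{\ell=1}^m\ln_q\ell-\int_0^m\ln_qt\,dt$, which is finite because $q<2$.
For $\ell\ge1$,
\begin{equation}\label{g}
0\le g(\ell)-g(\ell-1)=\int_{\ell-1}^\ell(\ln_q\ell-\ln_qt)\,dt=\tfrac12\ell^{-q}+O(\ell^{-q-1}).
\end{equation}
Replace each sum in Eq.~\eqref{M} by the corresponding integral plus its error.
By Eq.~\eqref{scaling}, this gives the identity
\begin{equation}\label{exact}
M_q(\bk)=-n^{2-q}I_q(\P)+g(n)-\sum_i\pi_i^{q-1}g(k_i).
\end{equation}
Since $I_q(\bk^*/n)=O(n^{-2})$, it follows that
\begin{equation}\label{UI}
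U_n(\bk)-I_q(\P)=n^{q-2}\sum_i\pi_i^{q-1}\big[g(k_i)-g(k_i^*)\big]+O(n^{-2}).
\end{equation}
On $\cN$, each bracket is $O(n^{-q}(n\|\bu\|+1))$ by Eq.~\eqref{g}, which proves (a).
In general, each bracket is $O(\sum_{\ell\le n}\ell^{-q})=o(n^{2-q})$.
For $q>1$ it is also $O((1+\min\{k_i,k_i^*\})^{1-q})$.
As $k_i^*+1\ge c(k_i+1)$ and $\rho_n\ge c/n$, this proves (b).
On $\cN$, part (c) follows from (a) and Eq.~\eqref{quad}.
Outside $\cN$ we have $\|\bu\|\ge c$, and it follows from (b).
\end{proof}

\subsection{The range of validity}

We say that PMFs $G_n$ on $K_n$ \emph{realise the correspondence} if
\begin{equation}\label{realise}
n^{q-2}\ln_qG_n(\bk_n)\to-I_q(\P)\quad\text{whenever }\bk_n/n\to\P\in\Delta^\circ .
\end{equation}
This is the leading-order analogue of Eq.~\eqref{classical}.
No particular form of $G_n$ is assumed.

\begin{theorem}\label{thm:range}
PMFs realising the correspondence exist if and only if $1\le q<q_c$.
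In this range,
\[
\max_{\bk\in K_n}\big|n^{q-2}\ln_qF_n(\bk)+I_q(\bk/n)\big|\to0 .
\]
\end{theorem}

\begin{proof}
The inequality $q<q_c$ is equivalent to $d(q-1)<2-q$.
By Eq.~\eqref{peak}, $|\ln_qh_n|$ is $O(\ln n)$ for $q=1$ and $O(n^{d(q-1)})$ for $q>1$.
It is thus $o(n^{2-q})$ when $1\le q<q_c$, and Lemma~\ref{lem}(b) gives the uniform limit.

If $q<1$, then $\ln_q$ is bounded on $[0,1]$.
The left-hand side of Eq.~\eqref{realise} tends to zero, so the correspondence fails.

Let $q>1$ and suppose that Eq.~\eqref{realise} holds.
By compactness, the convergence is uniform on $\cN$.
Fix a large integer $m$.
To the mode in $K_{mn}$, add the vectors $(j_1,\dots,j_d,-\sum_ij_i)$ with integers $0\le j_i<n$.
The resulting $n^d$ points satisfy $\|\bk/(mn)-\Q\|\le C/m$, with $C$ independent of $m$.
At least one of them has $G_{mn}(\bk)\le n^{-d}$.
By Eqs.~\eqref{quad} and \eqref{realise},
\begin{equation}\label{box}
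\limsup_{n\to\infty}\frac{|\ln_qn^{-d}|}{n^{2-q}}\le Cm^{-2}m^{2-q}=Cm^{-q}.
\end{equation}
Letting $m\to\infty$ gives $n^{d(q-1)}=o(n^{2-q})$, that is, $q<q_c$.
\end{proof}

\subsection{The $F_n$ formula and the emergent normalisation term}

Theorem~\ref{thm:range} does not resolve the probabilities near $\Q$, where almost all of the mass lies.
We now determine all of them.
For $q>1$ put $\nu=1/(q-1)$, so that $q<q_c$ means $\nu>r$.
For $1<q<2$, define $\tau_n>0$ by
\begin{equation}\label{Phi}
\Phi(\tau_n)=n^{\nu-r},\qquad
\Phi(\tau)\coloneqq\nu^\nu\int_\Delta\big[\tau+I_q(\P)\big]^{-\nu}d\P .
\end{equation}
The function $\Phi$ decreases continuously and strictly to zero.
If $2\nu\ge d$, then $\Phi(0+)=\infty$, and otherwise $n^{\nu-r}\to0$.
In either case $\tau_n$ exists and is unique for large $n$.

By Eq.~\eqref{quad} and a change of scale,
\begin{equation}\label{asymp}
\int_\Delta(\tau+I_q)^{-a}d\P\asymp\tau^{d/2-a}\qquad(0<\tau\le1,\ 2a>d).
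\end{equation}
For $q\le q_c$ set
\begin{equation}\label{theta}
\theta\coloneqq\frac{q}{2+d(1-q)},
\end{equation}
which equals $(\nu+1)/(2\nu-d)$ when $q>1$.
Then $\tau_n\asymp n^{2\theta-2}\to0$ for $1<q<q_c$.
At $q=q_c$, $\tau_n$ is a constant $\tau_*$, and for $q_c<q<2$ it tends to infinity.
In all three cases $n\sqrt{\tau_n}\to\infty$.

\begin{theorem}\label{thm:strong}
Let $1<q<2$. Uniformly in $\bk\in K_n$,
\begin{equation}\label{strong}
F_n(\bk)=\frac{\nu^\nu n^{1-\nu}}{[\tau_n+I_q(\P)]^{\nu}}
\left[1+O\left(\frac{1}{n\sqrt{\tau_n}}+n^{q-2}\right)\right].
\end{equation}
If $q<q_c$, then, uniformly for $\P$ in a compact subset of $\Delta^\circ$,
\begin{equation}\label{expansion}
\ln_qF_n(\bk)=-n^{2-q}\big[I_q(\P)+\tau_n\big]+\nu
-\frac{n^{1-q}}{2}\sum_i\ln_q\frac{p_i}{\pi_i}+O(n^{\theta-q}).
\end{equation}
\end{theorem}

\begin{proof}
Put $t_n=n^{q-2}[\nu+\psi_n-M_q(\bk^*)]$.
Since $(2-q)\nu=\nu-1$, Eq.~\eqref{F} reads
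\begin{equation}\label{Ft}
F_n(\bk)=\nu^\nu n^{1-\nu}\big[t_n+U_n(\bk)\big]^{-\nu}.
\end{equation}
The normalisation condition is $S_n(t_n)=n^{\nu-r}$, where
\[
S_n(\tau)=\nu^\nu n^{-d}\sum_{\bk\in K_n}\big[\tau+U_n(\bk)\big]^{-\nu}.
\]
We compare $S_n$ with $\Phi$ for all $\tau$ such that $n\sqrt\tau$ exceeds a large constant.

\emph{Pointwise comparison.}
Let $\P'\in\Delta$ satisfy $\max_i|p_i'-p_i|\le d/n$.
By Eq.~\eqref{I}, $|I_q(\P')-I_q(\P)|$ is at most $C(\|\bu\|/n+n^{-2})$ when $\P\in\cN$.
It is at most $C\rho_n(\bk)$ for every $\bk$, because $|\ln_q(t/\pi_i)|\le Ct^{1-q}$ on $(0,1]$.
Lemma~\ref{lem} gives the same two bounds for $|U_n(\bk)-I_q(\P)|$.
Now $\tau+I_q\ge c(\tau+\|\bu\|^2)\ge c\sqrt\tau\,\|\bu\|$, and $I_q\ge c$ outside $\cN$.
Therefore
\begin{equation}\label{relative}
\frac{|U_n(\bk)-I_q(\P)|+|I_q(\P')-I_q(\P)|}{\tau+I_q(\P)}
\le C\left[\frac1{n\sqrt\tau}+\rho_n(\bk)\,\mathbf 1_{\P\notin\cN}\right].
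\end{equation}
The right-hand side is uniformly small, since $\rho_n\le rn^{q-2}$.

\emph{Summation.}
Attach to each $\bk$ with $k_r\ge d$ the cube $\P+[0,1/n)^d$ in the first $d$ coordinates.
These cubes are disjoint and lie in $\Delta$.
There remain $O(n^{d-1})$ lattice points and a set of volume $O(1/n)$, all outside $\cN$.
Outside $\cN$, both the summand and the integrand are at most $C(1+\tau)^{-\nu}$, which is $O(\Phi(\tau))$.
Moreover, each value of $k_i$ occurs $O(n^{d-1})$ times in $K_n$, so
\[
n^{-d}\sum_{\bk}\rho_n(\bk)\le Cn^{q-3}\sum_{\ell=1}^{n+1}\ell^{1-q}=O(1/n).
\]
Summing Eq.~\eqref{relative} over the cubes thus gives
\begin{equation}\label{SPhi}
S_n(\tau)=\Phi(\tau)\big[1+O(e_n(\tau))\big],\qquad
e_n(\tau)=\frac1{n\sqrt\tau}+\frac1n .
\end{equation}

\emph{Inversion.}
For $\tau\ge1$ we have $-\tau\Phi'(\tau)/\Phi(\tau)\ge c$, because $I_q$ is bounded.
If $2\nu>d$, Eq.~\eqref{asymp} with $a=\nu$ and $a=\nu+1$ extends this bound to $\tau\le1$.
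If $2\nu\le d$, then $\tau_n\to\infty$ and no extension is needed.
Take $\eta=Ae_n(\tau_n)$ with $A$ a sufficiently large constant.
Eq.~\eqref{SPhi} then gives
\[
S_n\big((1+\eta)\tau_n\big)<n^{\nu-r}<S_n\big((1-\eta)\tau_n\big).
\]
As $S_n$ is decreasing, $t_n=\tau_n[1+O(e_n(\tau_n))]$.
Together with Eqs.~\eqref{Ft} and \eqref{relative}, this proves Eq.~\eqref{strong}.

Finally, Eq.~\eqref{Ft} is equivalent to $\ln_qF_n=\nu-n^{2-q}(t_n+U_n)$.
For $q<q_c$, the estimate just proved gives $n^{2-q}(t_n-\tau_n)=O(n^{\theta-q})$.
On compact subsets of $\Delta^\circ$, summing Eq.~\eqref{g} gives
\[
g(k_i)-g(k_i^*)=\tfrac12(n\pi_i)^{1-q}\ln_q(p_i/\pi_i)+O(n^{-q}).
\]
Substitution into Eq.~\eqref{UI} proves Eq.~\eqref{expansion}.
\end{proof}

Since $\theta<1$, the remainder in Eq.~\eqref{expansion} is $o(n^{1-q})$.
The zeta-function constant of Ref.~\cite{OkamuraB} has cancelled under normalisation.
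In its place stands $\nu-n^{2-q}\tau_n$, which diverges at the rate $n^{2\theta-q}$.
This term lies outside the ladder of powers $n^{2-q-\ell}$ in that expansion, and it reaches the order of the leading term exactly at $q_c$.

\section{Properties of the normalised distribution}\label{sec:prop}

From now on $\bk$ is drawn from $F_n$.
For $0<q<q_c$, define the $q$-Gaussian density $\gamma_q$ on the hyperplane $\sum_iy_i=0$, and the width $w_n$, by
\[
\gamma_q(\by)=\frac{\exp_q(-\|\by\|^2/2)}{Z_q},\qquad
w_n=\big(Z_q^{\,q-1}n^q\big)^{1/[2+d(1-q)]}\asymp n^\theta .
\]
Here $Z_q$ is the normalising integral, and $0<\theta<1$.

\begin{theorem}\label{thm:phases}
The following four cases describe $F_n$ for every real $q$.
\begin{enumerate}
\item[(i)] If $q\le0$, the support of $F_n$ stays within a bounded distance of $n\Q$.
\item[(ii)] If $0<q<q_c$, then
\begin{equation}\label{LLT}
\sum_{\bk}\left|F_n(\bk)-w_n^{-d}\gamma_q\Big(\frac{\bk-n\Q}{w_n}\Big)\right|
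=O\big(n^{-\min\{\theta,1-\theta\}}\big).
\end{equation}
The sum runs over all $\bk\in\mathbb Z^r$ with $\sum_ik_i=n$, and $F_n=0$ outside $K_n$.
Furthermore,
\begin{equation}\label{cov}
\frac{\operatorname{Cov}(k_i,k_j)}{w_n^2}\to\frac{2(\pi_i\delta_{ij}-\pi_i\pi_j)}{2+(d+2)(1-q)} .
\end{equation}
\item[(iii)] If $q=q_c$, then $\bk/n$ converges in law to the density $r^r[\tau_*+I_{q_c}(\P)]^{-r}$ on $\Delta$.
\item[(iv)] If $q>q_c$, the total variation distance from $F_n$ to the uniform law on $K_n$ tends to zero.
For $q<3$ it is $O(n^{1-r(q-1)})$.
\end{enumerate}
In particular, $\bk/n\to\Q$ in probability if and only if $q<q_c$.
\end{theorem}

\subsection{The $q<q_c$ case}

\begin{proof}[Proof of (i)]
By Eq.~\eqref{peak}, $F_n(\bk)>0$ requires $n^{2-q}U_n(\bk)<1/(1-q)$.
Lemma~\ref{lem}(c) then gives $\|\bk-n\Q\|^2\le C(1+n^q)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $w=w_n$, $\by=(\bk-n\Q)/w$, $V_n=(n/w)^2U_n$ and $\varepsilon=w/n+1/w$.
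The width has been chosen so that $h=1/(Z_qw^d)$ satisfies $h^{1-q}=w^2n^{-q}$.
By Eq.~\eqref{scaling}, there is a real number $s_n$ such that
\begin{equation}\label{Fs}
F_n(\bk)=h\exp_q\big(s_n-V_n(\bk)\big).
\end{equation}
In these variables, Lemma~\ref{lem}(c) gives
\[
V_n=\tfrac12\|\by\|^2+O\big(\varepsilon(1+\|\by\|)^3\big),\qquad
V_n\ge c\|\by\|^2-Cw^{-2}.
\]
Let $|s|\le s_0$, with $s_0$ a small constant.
For $z=\|\by\|^2/2$, or $z$ between this value and $V_n$,
\begin{equation}\label{decay}
\exp_q(s-z)\le C(1+\|\by\|)^{-d-3},\qquad
\exp_q'(s-z)\le C(1+\|\by\|)^{-d-5}.
\end{equation}
For $q>1$, this holds because the decay exponents are $2\nu$ and $2\nu+2$, and $2\nu>2d+2\ge d+3$.
For $q=1$ the decay is Gaussian.
For $0<q<1$, $\exp_q$ is continuously differentiable and both functions vanish for large $\|\by\|$.

The mean value theorem now yields
\begin{equation}\label{L1}
h\sum_{\bk\in K_n}\big|\exp_q(s-V_n)-\exp_q(s-\|\by\|^2/2)\big|=O(\varepsilon).
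\end{equation}
Lattice points outside $K_n$ have $\|\by\|\ge cn/w$.
They contribute $O(\varepsilon^3)$ to $h\sum\exp_q(s-\|\by\|^2/2)$.
By Eq.~\eqref{decay}, this sum over the whole lattice differs from its integral by $O(1/w)$.
Evaluating the integral with Eq.~\eqref{scaling}, we obtain
\[
h\sum_{\bk\in K_n}\exp_q(s-V_n)=(\exp_qs)^{1+d(1-q)/2}+O(\varepsilon)
\]
uniformly in $|s|\le s_0$.
The left-hand side is increasing in $s$ and equals one at $s=s_n$.
The main term equals one at $s=0$, where its derivative $1+d(1-q)/2$ is positive.
Hence $s_n=O(\varepsilon)$.

Apply Eq.~\eqref{L1} at $s=s_n$, and use Eq.~\eqref{decay} to replace $s_n$ by zero in the second term.
This proves Eq.~\eqref{LLT}.
The first bound in Eq.~\eqref{decay} makes $\|\by\|^2$ uniformly integrable, so the covariance of $\by$ tends to that of $\gamma_q$.
A radial beta integral (a gamma integral if $q=1$) gives $\int\|\by\|^2\gamma_q\,d\by=2d/[2+(d+2)(1-q)]$.
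The covariance matrix associated with the quadratic form $\|\by\|^2$ on the hyperplane is $\pi_i\delta_{ij}-\pi_i\pi_j$.
Elliptical symmetry then gives Eq.~\eqref{cov}.
\end{proof}

\subsection{The $q\ge q_c$ case}

\begin{proof}[Proof of (iii)]
Here $\nu=r$, and Eq.~\eqref{strong} becomes
$F_n(\bk)=n^{-d}r^r[\tau_*+I_{q_c}(\P)]^{-r}[1+o(1)]$ uniformly.
The claim follows by convergence of Riemann sums.
\end{proof}

For example, when $r=2$ the critical index is $3/2$.
The limiting density is then $4[\tau_*+2\sum_i(\sqrt{p_i}-\sqrt{\pi_i})^2]^{-2}$, a function of the Hellinger distance.

\begin{proof}[Proof of (iv)]
Put $E(\bk)=M_q(\bk^*)-M_q(\bk)$, and let $\langle\cdot\rangle$ denote the uniform average on $K_n$.
Insert $\ln_qx=\nu-\nu x^{1-q}$ into Eq.~\eqref{M}.
The constant terms cancel, leaving
\[
0\le E(\bk)\le\nu\sum_i\sum_{k_i<\ell\le n}\ell^{1-q}.
\]
Under the uniform law, each value of $k_i$ has probability at most $d/(n+d)$.
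Thus $k_i<\ell$ has probability at most $d\ell/n$, and $\langle E\rangle\le Cn^{-1}\sum_{\ell\le n}\ell^{2-q}$.

By Eq.~\eqref{peak}, $F_n^{1-q}=h_n^{1-q}+(q-1)E$.
Jensen's inequality gives $\langle F_n^{1-q}\rangle\ge|K_n|^{q-1}$.
Consequently,
\[
(h_n|K_n|)^{1-q}\ge1-C\delta_n,\qquad
\delta_n=n^{-1-d(q-1)}\sum_{\ell\le n}\ell^{2-q}.
\]
For $q_c<q<3$ we have $\delta_n\asymp n^{1-r(q-1)}\to0$, and for $q\ge3$ we have $\delta_n=O(n^{-1}\ln n)$.
The total variation distance is $\sum_{\bk}[F_n(\bk)-|K_n|^{-1}]_+\le h_n|K_n|-1=O(\delta_n)$.
\end{proof}

The uniform law on $K_n$ is that of Bose--Einstein statistics.
Above $q_c$, the distribution therefore loses all dependence on $\Q$ in the limit.

\subsection{Large deviations}

\begin{corollary}\label{cor}
Let $A\subset\Delta$ be Jordan measurable, with $\Q$ outside its closure.
If $q<1$, then $\Pr(\bk/n\in A)=0$ for large $n$.
If $1<q<q_c$, then
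\begin{equation}\label{Sanov}
\lim_{n\to\infty}n^{\nu-r}\Pr(\bk/n\in A)
=\int_A\left[\frac{q-1}{2-q}\,D_{2-q}(\P\|\Q)\right]^{-\nu}d\P .
\end{equation}
\end{corollary}

\begin{proof}
The case $q\le0$ is covered by Theorem~\ref{thm:phases}(i).
For $0<q<1$, Eq.~\eqref{Fs} and the lower bound on $V_n$ confine the support to $\|\bk-n\Q\|\le Cw_n=o(n)$.
For $1<q<q_c$, we have $\tau_n\to0$, while $I_q$ is continuous and bounded away from zero on the closure of $A$.
Summing Eq.~\eqref{strong} over $A$ gives a Riemann sum for the stated integral.
\end{proof}

The same calculation shows that, if $A$ has positive volume, the conditional law of $\bk/n$ given $A$ converges to a density proportional to $I_q^{-\nu}$.
Unlike in the classical case, a rare event is not dominated by its points of least divergence.

\section{Extension to arbitrary deformed logarithms}\label{sec:general}

The construction makes sense for any continuous, strictly increasing $\Lambda:(0,\infty)\to\mathbb R$ with $\Lambda(1)=0$.
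This class contains the deformed logarithms of Naudts \cite{Naudts}.
We set $\Lambda(0)=\Lambda(0+)$.
Multinomial coefficients beyond the $q$-case have been related to entropies by Wada and Suyari \cite{Wada}, and by Vigneaux \cite{Vigneaux}, who connects their asymptotics with the chain rule for Tsallis entropy.
Here we ask which \emph{divergences} can arise, with no assumption on the rate of growth in $n$.

Define $M_\Lambda$ by Eq.~\eqref{M} with $\Lambda$ in place of $\ln_q$.
Its maximiser is still $\bk^*$.
We remove terms independent of $\bk$ by setting $E_\Lambda(\bk)=M_\Lambda(\bk^*)-M_\Lambda(\bk)$.

\begin{theorem}\label{thm:general}
Fix $r\ge2$ and any sequence $a_n>0$.
The following are equivalent.
\begin{enumerate}
\item[(A)] There is a finite function $J\not\equiv0$ such that, for all $\P,\Q\in\Delta^\circ$,
$E_\Lambda(\bk_n)/a_n\to J(\P,\Q)$ whenever $\bk_n/n\to\P$.
\item[(B)] There are $q\in\mathbb R$ and $c_0>0$ such that, for all $x>0$,
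\[
\Lambda_n(x)\coloneqq\frac{n}{a_n}\big[\Lambda(nx)-\Lambda(n)\big]\to c_0\ln_qx .
\]
\end{enumerate}
When they hold, $J=c_0I_q$.

Suppose that they hold with $q>0$, and fix $\Q$.
PMFs $G_n$ satisfying $\Lambda(G_n(\bk_n))/a_n\to-J(\P,\Q)$ whenever $\bk_n/n\to\P\in\Delta^\circ$ exist if and only if
\begin{equation}\label{criterion}
\Lambda(0+)=-\infty\quad\text{and}\quad\Lambda(n^{-d})=o(a_n).
\end{equation}
In that case one may take $G_n=\Lambda^{-1}(M_\Lambda-\psi_n)$, with $\psi_n$ fixed by normalisation.
\end{theorem}

We use the Fisher--Tippett--Gnedenko theorem \cite[Theorem~1.1.3]{deHaan} in the following form.
Let $W$ have distribution function $e^{-1/x}$ on $x>0$.
If maxima of independent, identically distributed variables converge in law to a nondegenerate limit after centring and positive rescaling, then the limit is the law of $c_0(W^\xi-1)/\xi+b$.
Here $c_0>0$ and $\xi,b\in\mathbb R$, and the fraction means $\ln W$ when $\xi=0$.

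\begin{proof}
Interpret $\sum_{\ell=a+1}^{b}$ as $-\sum_{\ell=b+1}^{a}$ when $b<a$.
Since $\sum_i(k_i-k_i^*)=0$, for any constant $b_n$ we have
\begin{equation}\label{riemann}
\frac{E_\Lambda(\bk)}{a_n}=\frac1n\sum_i\sum_{\ell=k_i^*+1}^{k_i}
\Big[\Lambda_n\Big(\frac{\ell}{n\pi_i}\Big)-b_n\Big].
\end{equation}
Suppose that, along a subsequence, $\Lambda_n-b_n$ converges to a finite nondecreasing function $L$ at its continuity points.
Monotonicity and bounded convergence show that, along this subsequence, Eq.~\eqref{riemann} tends to
\begin{equation}\label{JL}
\sum_i\pi_i\int_1^{p_i/\pi_i}L(x)\,dx .
\end{equation}
In particular, (B) implies (A) with $J=c_0I_q$.

\emph{Compactness.}
Assume (A), and let $0<y<1<x$.
Choose $\P,\Q\in\Delta^\circ$ with $p_1/\pi_1>x$ and $p_2/\pi_2<y$.
In Eq.~\eqref{riemann}, take $b_n=\Lambda_n(\sigma_n/n)$.
By the definition of $\sigma_n$, every term then contributes a nonnegative amount.
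For large $n$, at least $cn$ terms with $i=1$ have argument at least $x$, and at least $cn$ terms with $i=2$ have argument at most $y$.
Hence $E_\Lambda(\bk_n)/a_n\ge c[\Lambda_n(x)-\Lambda_n(y)]$.
As $\Lambda_n(1)=0$, the increasing functions $\Lambda_n$ are bounded on compact subsets of $(0,\infty)$, uniformly in $n$.

\emph{Uniqueness of the limit.}
Now take $b_n=\int_1^2\Lambda_n$.
By Helly's selection theorem, every subsequence of $\Lambda_n-b_n$ has a further subsequence converging as above.
Let $L$ and $\tilde L$ be two such limits, and put $\Psi(x)=\int_1^x(L-\tilde L)$, so that $\Psi(2)=0$.
Given $0<y<1<x$, choose $\Q$ with $\pi_1(x-1)=\pi_2(1-y)$.
Set $p_1=x\pi_1$, $p_2=y\pi_2$, and $p_i=\pi_i$ otherwise.
Both limits give the value $J(\P,\Q)$ in Eq.~\eqref{JL}, so $\pi_1\Psi(x)+\pi_2\Psi(y)=0$.
That is,
\[
\frac{\Psi(x)}{x-1}=\frac{\Psi(y)}{y-1}\qquad(0<y<1<x).
\]
With $\Psi(2)=0$, this forces $\Psi\equiv0$.
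The whole sequence therefore converges to a single $L$ at its continuity points.
This $L$ is not constant, since otherwise Eq.~\eqref{JL} would give $J\equiv0$.

\emph{Identification.}
Let $Y_1,Y_2,\dots$ be independent, with $\Pr(Y_j>y)=1/y$ for $y\ge1$.
Then $W_n=n^{-1}\max_{j\le n}Y_j$ converges in law to $W$.
It follows that
\[
\frac n{a_n}\Big[\max_{j\le n}\Lambda(Y_j)-\Lambda(n)\Big]-b_n=\Lambda_n(W_n)-b_n
\]
converges in law to the nondegenerate variable $L(W)$.
By the theorem quoted above, $L(W)$ has the law of $c_0\ln_qW+b$, with $q=1-\xi$.
Two nondecreasing functions of $W$ with the same law agree almost everywhere.
By monotonicity and the continuity of $\ln_q$, we get $L=c_0\ln_q+b$ everywhere.
Evaluation at $x=1$ gives $b_n\to-b$, and (B) follows.

\emph{Realisation by PMFs.}
The convergence in (B) is locally uniform, by monotonicity.
Evaluating $\Lambda(2n')-\Lambda(n')$ through both $\Lambda_n$ and $\Lambda_{n'}$ shows that $a_{n'}/a_n\to\lambda^{2-q}$ whenever $n'/n\to\lambda\in(0,\infty)$.

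Assume Eq.~\eqref{criterion}.
Then $\Lambda^{-1}$ is defined on $(-\infty,0]$, and $\psi_n$ exists as in Eq.~\eqref{F}.
We have $\Lambda(G_n(\bk))=\Lambda(G_n(\bk^*))-E_\Lambda(\bk)$, and
\[
|\Lambda(G_n(\bk^*))|\le|\Lambda((n+1)^{-d})|=o(a_{n+1})=o(a_n).
\]
The required limit follows from (A).

Conversely, suppose that suitable $G_n$ exist.
The $n^d$ points used to derive Eq.~\eqref{box} now give
\[
\limsup_{n\to\infty}\frac{|\Lambda(n^{-d})|}{a_n}\le Cm^{-2}\lim_{n\to\infty}\frac{a_{mn}}{a_n}=Cm^{-q}.
\]
As $q>0$ and $m$ is arbitrarily large, $\Lambda(n^{-d})=o(a_n)$.
This forces $a_n\to\infty$.
For $\P\ne\Q$ we then have $\Lambda(G_n(\bk_n))\to-\infty$, so $\Lambda(0+)=-\infty$.
\end{proof}

Thus the behaviour of $\Lambda$ at infinity selects the divergence, while its behaviour at zero decides whether a PMF can realise it.
As an example, take the Kaniadakis logarithm $\Lambda(x)=(x^\kappa-x^{-\kappa})/(2\kappa)$ with $0<\kappa<1$ \cite{Kaniadakis}.
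Condition (B) holds with $a_n=n^{1+\kappa}$, $q=1-\kappa$ and $c_0=1/2$.
The emergent divergence is $D_{1+\kappa}/[2(1+\kappa)]$, and it is realised by a PMF exactly when $(r-2)\kappa<1$.
Such orders $1+\kappa>1$ cannot be realised with $\ln_q$ itself, by Theorem~\ref{thm:range}.

\section{Summary and Conclusion}\label{sec:end}

We have turned the $q$-generalised multinomial/divergence correspondence into a statement about probabilities, and shown that this is possible exactly for $1\le q<1+1/r$.
The normalised PMF is given by Eq.~\eqref{strong} on the whole simplex for $1<q<2$.
Its normalisation term sets the fluctuation scale for $q<q_c$ and destroys the law of large numbers from $q_c$ onwards.
For $1<q<q_c$, Tsallis relative entropy governs large deviations through the integral in Eq.~\eqref{Sanov}.

Theorem~\ref{thm:general} shows that the appearance of this divergence does not depend on having chosen the $q$-logarithm.
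The possible limits form a one-parameter family for the same reason that extreme value laws do.
All results here concern fixed $r$ and $\Q$.
Alphabets that grow with $n$, and sequential sampling schemes that generate $F_n$, have not been treated.

\appendix

\section{Behaviour of the unnormalised weight}\label{app:weight}

Let $f_q=\exp_qM_q$.
By Eq.~\eqref{mode}, the $j$-th smallest entry of $\{\ell/\pi_i\}$ is at least $j$.
Hence $M_q\le0$, and $f_q$ is well defined.

For $q<1$, Eq.~\eqref{g} gives $g(m)\sim m^{1-q}/[2(1-q)]$.
Eq.~\eqref{exact} then gives
\[
\max M_q\sim-\frac{d\,n^{1-q}}{2(1-q)} .
\]
For large $n$ this lies below the cut-off $-1/(1-q)$, so $f_q\equiv0$.

For $1<q<2$, $g$ is bounded, and so is $M_q(\bk^*)$.
By Lemma~\ref{lem}(c), $f_q(\bk)\ge c$ at all points with $\|\bk-n\Q\|\le n^{q/2}$.
The total mass $\Sigma_n$ is therefore at least $cn^{qd/2}$.
Dividing by it in the ordinary sense gives
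\[
\ln_q(f_q/\Sigma_n)=\Sigma_n^{\,q-1}M_q+\ln_q(1/\Sigma_n),
\]
which multiplies the divergence term by an unbounded factor.
The normalisation in Eq.~\eqref{F} leaves that term unchanged.

\section{Note on the Suyari--Scarfone distribution}\label{app:SS}

For $0<q<2$, the distribution of Refs.~\cite{SS14,SS26}, read with the usual cut-off when $q<1$, is Eq.~\eqref{F} with $M_q$ replaced by
\begin{align*}
\widetilde M_q(\bk)&=\sum_{\ell=1}^n\ln_q\ell-\sum_i\sum_{\ell=1}^{k_i}\ln_q\ell
+\frac1{2-q}\sum_ik_i^{2-q}\ln_{2-q}\pi_i\\
&=-n^{2-q}I_q(\P)+g(n)-\sum_ig(k_i).
\end{align*}
This differs from Eq.~\eqref{exact} only in lacking the constant factors $\pi_i^{q-1}$.
Keeping the same reference point $\bk^*$, the proof of Lemma~\ref{lem} applies unchanged.
The proofs of Eq.~\eqref{strong}, Theorem~\ref{thm:phases}(ii) and (iii), and Corollary~\ref{cor} for $q>0$ use nothing about $U_n$ beyond that lemma.
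These results therefore hold for this distribution too, with the same $\tau_n$ and $w_n$.

For $r=2$, this has three consequences for the statements of Ref.~\cite{SS26}.
First, for $0<q<3/2$ the fluctuation scale is $n^{q/(3-q)}$.
The $q$-Gaussian profile found there, expressed through an unevaluated peak probability, agrees with Eq.~\eqref{LLT} once the peak is known to be of order $n^{-q/(3-q)}$.
The further claim of a limiting density on the scale $n^{q/2}$ holds only at $q=1$.
Second, for $3/2\le q<2$, Eq.~\eqref{strong} shows that every probability is of order $1/n$, so there is no concentration at $n\Q$.
Third, for $0<q<1$, $n^{q-2}\ln_q\Pr(\cdot)$ tends to zero for every sequence of events, because $\ln_q$ is bounded on $[0,1]$.
The large deviation principle stated there with a nonzero rate therefore cannot hold.
Corollary~\ref{cor} gives the correct behaviour in that range, and supplies the large deviation law for $1<q<3/2$.

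\end{document}
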